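\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
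\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}

\title{Anosov representations with infinitely many minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface and let $\rho$ be an Anosov representation of $\pi_1(S)$ in a semisimple Lie group $G$. The energy of $\rho$-equivariant harmonic maps is a proper function on Teichm\"uller space, and its critical points are the $\rho$-equivariant minimal surfaces in the symmetric space of $G$. We show that this critical set need not be finite, or even compact. In every odd genus $g\ge3$ and for all large $n$, we construct a Zariski dense projective Anosov representation in $\SL(n,\R)$ which has equivariant minimal surfaces of arbitrarily large area. The main ingredients are the Schwarz P surface, which models the energy along a sequence of Dehn twists, and a bounding pair map, under whose powers the representation becomes asymptotically reducible. We also obtain infinitely many homotopic embedded minimal surfaces in the product of a closed hyperbolic surface and a flat three-torus.
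\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of the problem}

\noindent This paper is concerned with the number of minimal surfaces that are equivariant under a given representation of a surface group. Let $S$ be a closed oriented surface of genus at least two, with fundamental group $\Gamma$ and Teichm\"uller space $\cT$. Let $G$ be a semisimple Lie group with symmetric space $M$, and let $\rho:\Gamma\to G$ be a reductive representation. By the theorem of Corlette \cite{corlette} and Donaldson \cite{donaldson}, for every $X\in\cT$ there is a $\rho$-equivariant harmonic map from the universal cover $\widetilde X$ to $M$. Its energy defines a function
$$E_\rho:\cT\to\R.$$
A point $X$ is critical for $E_\rho$ exactly when the harmonic map is weakly conformal. In this case we call the map an \textbf{equivariant minimal surface}. As usual, it is allowed to have branch points, and its area is that of a fundamental domain, namely $E_\rho(X)$. In the language of Higgs bundles, these are the complex structures for which the Higgs field $\Phi$ of $\rho$ satisfies $\operatorname{tr}\Phi^2=0$.

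Labourie \cite{labourie-energy} proved that $E_\rho$ is proper for well displacing representations, a class which contains the Anosov representations \cite{labourie-anosov,guichard-wienhard}. This extends work of Schoen--Yau \cite{schoen-yau}, Sacks--Uhlenbeck \cite{sacks-uhlenbeck} and Goldman--Wentworth \cite{goldman-wentworth}. Hence every reductive Anosov representation has at least one equivariant minimal surface.

There is exactly one for Hitchin representations in rank two, by Labourie \cite{labourie-cyclic}, and for maximal representations in $\SO_0(2,n)$, by Collier--Tholozan--Toulisse \cite{ctt}. Uniqueness fails for products of Fuchsian representations, by Markovi\'c \cite{markovic} and Markovi\'c--Sagman--Smillie \cite{mss}. It also fails for Hitchin representations in rank at least three, by Sagman--Smillie \cite{sagman-smillie}. What remains after these counterexamples is the problem of finiteness:
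\begin{quote}
\emph{Does an Anosov representation have only finitely many equivariant minimal surfaces? Are their areas at least bounded?}
\end{quote}
Since $E_\rho$ is proper, a bound on the areas is equivalent to the compactness of the critical set of $E_\rho$. This is what one needs in order to count minimal surfaces by degree theory.

If $G$ has rank one, the areas are bounded by the Gauss--Bonnet formula. For a quasi-Fuchsian representation, Anderson \cite{anderson} showed that there are finitely many stable minimal surfaces, and Huang--Wang \cite{huang-wang} showed that their number is unbounded as the representation varies. In higher rank the Gauss--Bonnet argument is not available. To our knowledge there was neither a general bound nor an example without one.

We show that both questions have a negative answer, even for Zariski dense representations in a simple Lie group. The result is Theorem \ref{th-main}. We first explain a special case which displays the mechanism producing the minimal surfaces.

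\subsection{The product of a hyperbolic surface and a flat torus}

\noindent Let $S$ have genus three, let $j$ be a Fuchsian representation and let $\chi:\Gamma\to\R^3$ be a homomorphism. The pair $\rho=(j,\chi)$ acts on $\HH^2\times\R^3$. For any diffeomorphism $\phi$ of $S$, the representations $\rho$ and $\rho\circ\phi_*^m$ have the same minimal surfaces up to a change of marking. If $\phi$ is a product of Dehn twists about three disjoint curves, then $\frac1m\chi\circ\phi_*^m$ converges to a combination of the Poincar\'e duals of these curves. The periods of the Schwarz P surface are of this form. This surface is a non-degenerate critical point of the Euclidean energy, so it survives the addition of the hyperbolic factor when $\chi$ is large. We obtain one minimal surface for each large $m$.

\vspace{5pt}
{\bf Theorem A} (Theorem \ref{th-product}). {\it Let $S$ be a closed hyperbolic surface of genus three. For every sufficiently large $R$, the manifold $S\times(\R^3/R\Z^3)$ contains a sequence of embedded minimal surfaces which are graphs over $S$, lie in one homotopy class and have areas tending to infinity.}
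\vspace{5pt}

The use of periodic minimal surfaces in Euclidean space as models for equivariant minimal surfaces of high energy comes from \cite{mss,sagman-smillie}. In those papers the representation leaves every compact set, whereas here it is fixed and the marking degenerates. Minimal surfaces of fixed genus and unbounded area in closed three-manifolds, obtained by winding around a torus, were found by Colding--Minicozzi \cite{colding-minicozzi}.

\subsection{Zariski dense representations}

\noindent The construction above depends on a Euclidean factor, and a Zariski dense representation preserves no flat. Our main result says that the phenomenon occurs nevertheless.

\vspace{5pt}
{\bf Theorem B} (Theorem \ref{th-main}). {\it Let $S$ have odd genus $g\ge3$ and let $r\ge1$. For every sufficiently large $n$ there is a representation $\rho:\Gamma\to\SL(n,\R)$ with the following properties.
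\begin{enumerate}
\item The image of $\rho$ is Zariski dense.
\item The representation $\rho$ is $p$-Anosov for $p=1,\dots,r$. In particular, it is projective Anosov.
\item There is $C>1$ such that, for every large integer $m$, the representation $\rho$ has an equivariant minimal surface with area between $C^{-1}m^2$ and $Cm^2$.
\end{enumerate}
In particular, the proper function $E_\rho$ has an unbounded set of critical values.}
\vspace{5pt}

We start from the direct sum of a Fuchsian block and many small characters. Each character is dominated by the Fuchsian block, so the sum is Anosov, as in the examples of Barbot \cite{barbot}. On the other hand, the characters together carry almost all of the energy.

We then add to the flat connection an upper triangular term supported in one subsurface, and a lower triangular term supported in another. This makes the holonomy Zariski dense. The two subsurfaces are separated by a pair of homologous curves, and we include in $\phi$ opposite twists about this pair. These twists act trivially on cohomology. Their effect is to make both triangular terms exponentially small in the harmonic metric, so that these terms do not contribute to the energy in the limit.

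\subsection{Outline of the paper}

\noindent Section \ref{section-energy} recalls the properties of the energy that we need and shows that its non-degenerate critical points persist under uniform approximation. Section \ref{section-twists} introduces the Schwarz P surface and the twists, and describes their effect on a Fuchsian representation. Theorem A is proved in Section \ref{section-product} and Theorem B in Section \ref{section-general}.

\subsection{Further developments}

\noindent Our examples are not Borel Anosov, and we do not decide the problem for Hitchin or maximal representations. The construction needs the restrictions of $\rho$ to two subsurfaces to be reducible, which suggests that positive representations may behave differently. We have not tried to minimize $n$. It would also be interesting to have examples of even genus, and examples with infinitely many stable minimal surfaces. For our method, both would require a substitute for the Schwarz P surface.

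\section{Harmonic maps and the energy function}\label{section-energy}

Throughout this section $M$ is a simply connected symmetric space of non-positive curvature, possibly with a Euclidean factor, and $\rho$ is an action of $\Gamma=\pi_1(S)$ on $M$ by isometries.

\subsection{Equivariant harmonic maps}\label{section-harmonic}

Given a complex structure $X$ on $S$ with a conformal metric, and a smooth $\rho$-equivariant map $f:\widetilde S\to M$, set
$$E(X,f):=\frac12\int_X|df|^2,\qquad E_\rho(X):=\inf_fE(X,f).$$
The number $E_\rho(X)$ depends only on the class of $X$ in $\cT$. We say that $\rho$ is \textbf{reductive} if the infimum is attained for every $X$. The minimizers are the equivariant harmonic maps. Completely reducible representations in $\SL(n,\R)$ are reductive \cite{corlette}, and so are actions on Euclidean space by translations and products of reductive actions.

We use three standard facts.
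\begin{enumerate}
\item[(H1)] The energy is convex along geodesic homotopies. Hence, for any two smooth equivariant maps $f_0$ and $f$,
$$E(X,f)\ge E(X,f_0)-\int_X|\tau(f_0)|\,d(f_0,f),$$
where $\tau(f_0)$ is the tension field of $f_0$.
\item[(H2)] An equivariant harmonic map satisfies $\sup|df|^2\le C\,E(X,f)$, where $C$ depends only on the metric of the domain \cite{eells-sampson}.
\item[(H3)] If $\rho$ is reductive, then $E_\rho$ is differentiable, and its differential at $X$ is a fixed non-zero multiple of the Hopf differential of the harmonic map \cite{wentworth}.
\end{enumerate}

Let $\phi$ be an orientation preserving diffeomorphism of $S$ fixing the base point. Composition with a lift of $\phi$ shows that
\begin{equation}\label{eq-marking}
E_{\rho\circ\phi_*}(\phi^*X)=E_\rho(X).
\end{equation}
In particular, $E_\rho$ and $E_{\rho\circ\phi_*}$ have the same critical values.

\subsection{Flat bundles and Anosov representations}\label{section-flat}

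Let $(W,D)$ be a flat real vector bundle with holonomy $\rho:\Gamma\to\SL(n,\R)$. Equivariant maps to $\SL(n,\R)/\SO(n)$ correspond to metrics $H$ of determinant one on $W$. Such a metric gives a decomposition $D=D_H+\Psi$, where $D_H$ is a metric connection and $\Psi$ is a $1$-form with values in self-adjoint endomorphisms. We scale the symmetric space so that the corresponding map $f_H$ satisfies
\begin{equation}\label{eq-dictionary}
|df_H|=|\Psi|\quad\text{and}\quad|\tau(f_H)|=|D_H^*\Psi|,
\end{equation}
where we use Hilbert--Schmidt norms \cite{corlette}. The metric $H$ is called harmonic if $f_H$ is harmonic.

For a closed real $1$-form $\theta$, let $L_\theta$ be the trivial real line bundle with the connection $d-\theta$. If we give the section $1$ the norm $e^w$, then $\Psi=-(\theta+dw)$. This metric is harmonic exactly when the form $\theta+dw$ is harmonic. Its energy is then $\frac12\|\theta\|_X^2$. Here $\|\cdot\|_X$ and $\langle\cdot,\cdot\rangle_X$ denote the Hodge norm and inner product on $H^1(S,\R)$.

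Let $\sigma_1\ge\dots\ge\sigma_n$ denote singular values and let $|\cdot|$ be a word length on $\Gamma$.

\begin{definition}\label{def-anosov}
A representation $\rho:\Gamma\to\SL(n,\R)$ is \textbf{$p$-Anosov} if there are $c,c'>0$ such that
$$\sigma_p(\rho(\gamma))/\sigma_{p+1}(\rho(\gamma))\ge c'e^{c|\gamma|}\quad\text{for every }\gamma\in\Gamma.$$
It is \textbf{projective Anosov} if it is $1$-Anosov.
\end{definition}

This is equivalent to the original definition, by \cite{klp,bps}. The $p$-Anosov representations form an open subset of $\Hom(\Gamma,\SL(n,\R))$ \cite{labourie-anosov,guichard-wienhard}.

\subsection{Persistence of critical points}

The following estimates do not depend on the target. They will let us pass from uniform closeness of energy functions to closeness of their differentials.

\begin{lemma}\label{lemma-semiconcave}
Let $B\subset\cT$ be a closed ball in a coordinate chart. There is a constant $C$, depending only on $B$ and the chart, such that for every reductive $\rho$ and all $X,X'\in B$,
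\begin{align}
|E_\rho(X')-E_\rho(X)|&\le C\,E_\rho(X)\,|X'-X|,\label{eq-lipschitz}\\
E_\rho(X')&\le E_\rho(X)+d_XE_\rho(X'-X)+C\,E_\rho(X)\,|X'-X|^2.\label{eq-semiconcave}
\end{align}
Moreover, $dE_\rho$ is continuous.
\end{lemma}

\begin{proof}
Represent the points of $B$ by a smooth family of metrics on $S$. Then $E(X,f)$ is the integral of the contraction of the pullback metric of $f$ with a positive definite density-valued tensor $K_X$. This tensor is smooth in $X$ and independent of $f$. By compactness, $K_{X'}$ and its first two derivatives in $X'$ are bounded, as quadratic forms, by a fixed multiple of $K_X$, for all $X,X'\in B$. Hence the function $X'\mapsto E(X',f)$ has $C^2$ norm at most $C\,E(X,f)$ on $B$.

Take $f$ harmonic for $X$. The function $E(\cdot,f)$ is at least $E_\rho$ and agrees with it at $X$, so the two functions have the same differential at $X$. This gives \eqref{eq-semiconcave} and the upper bound for $E_\rho(X')$ in \eqref{eq-lipschitz}. The lower bound follows by exchanging $X$ and $X'$.

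Finally, let $X_i$ tend to an interior point $X$ of $B$. The differentials $d_{X_i}E_\rho$ are bounded. Any limit of them satisfies \eqref{eq-semiconcave} in place of $d_XE_\rho$, and so it is equal to $d_XE_\rho$.
\end{proof}

\begin{proposition}\label{prop-persistence}
Let $F:\cT\to(0,\infty)$ be a smooth function with a non-degenerate critical point $X_0$. There are a closed coordinate ball $B$ centred at $X_0$ and constants $\eps_0>0$ and $C>1$ with the following property. If $\rho$ is reductive, $t>0$ and
$$\sup_B|t^{-1}E_\rho-F|\le\eps_0,$$
then $E_\rho$ has a critical point in $B$, with critical value between $C^{-1}t$ and $Ct$.
\end{proposition}

\begin{proof}
Choose $B$ so that $X_0$ is the only critical point of $F$ in it, and let $B'$ be the concentric ball of half the radius. The map $dF:\partial B'\to\R^{6g-6}\smallsetminus\{0\}$ has degree $\pm1$.

Suppose that $\eps_0\le\frac12\min_BF$ and that $\sqrt{\eps_0}$ is less than the radius of $B'$. Put $E:=t^{-1}E_\rho$, so that $\frac12F\le E\le\frac32F$ on $B$. Let $X\in B'$ and $|v|=\sqrt{\eps_0}$. Subtracting \eqref{eq-semiconcave} from the Taylor expansion of $F$, we find
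$$(d_XF-d_XE)(v)\le2\eps_0+C'|v|^2,$$
where $C'$ depends only on $F$ and $B$. Thus $|dF-dE|\le(2+C')\sqrt{\eps_0}$ on $B'$. For small $\eps_0$ this is less than $\min_{\partial B'}|dF|$. The continuous map $dE$ then has non-zero degree on $\partial B'$, so it vanishes somewhere in $B'$.
\end{proof}

\section{The Schwarz P surface and Dehn twists}\label{section-twists}

From now on $S$ has genus three, unless we state otherwise.

\subsection{The Schwarz P surface}\label{section-schwarz}

The Schwarz P surface is an embedded minimal surface of genus three in $\R^3/\Z^3$. We identify it with $S$ and call $X_0\in\cT$ its conformal structure. We need two of its properties.
\begin{enumerate}
\item[(P1)] For a suitable origin, the part of the surface in the cube $[-\frac12,\frac12]^3$ is a sphere with six holes. It meets each face transversely, along one closed curve in the interior of that face.
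\item[(P2)] Its only Jacobi fields are the normal components of constant vectors.
\end{enumerate}
The first is the classical description of the surface. The second is due to Ross \cite{ross}; see also Ejiri--Shoda \cite{ejiri-shoda}, where it is stated as nullity three.

Let $\gamma_k:=S\cap\{x_k=\frac12\}$ for $k=1,2,3$. By (P1) these are disjoint simple closed curves with connected complement. The class $e_k:=[dx_k]\in H^1(S,\Z)$ is Poincar\'e dual to $\gamma_k$. Define the smooth function
\begin{equation}\label{eq-def-F}
F:\cT\to(0,\infty);\quad X\mapsto\frac12\sum_{k=1}^3\|e_k\|_X^2.
\end{equation}
This is the energy of a harmonic map $X\to\R^3/\Z^3$ homotopic to the inclusion. The next lemma is a case of the comparison between the second variations of area and energy, for which see \cite{ejiri-micallef}.

\begin{lemma}\label{lemma-nondegenerate}
The point $X_0$ is a non-degenerate critical point of $F$.
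\end{lemma}

\begin{proof}
It is critical because the inclusion $f_0$ is conformal and harmonic. Let $v$ be in the kernel of the Hessian, and let $g_t$ be a smooth path of metrics whose conformal classes pass through $X_0$ with velocity $v$. By Hodge theory there is a smooth path of harmonic maps $f_t:(S,g_t)\to\R^3/\Z^3$ through $f_0$.

By (H3), the Hopf differential of $f_t$ is $O(t^2)$. Hence the metric induced by $f_t$ is conformal to $g_t$ up to $O(t^2)$. Since $f_t$ is a harmonic immersion, its mean curvature is $O(t^2)$. The normal part of $\dot f_0$ is therefore a Jacobi field.

By (P2), after composing the maps $f_t$ with translations we may assume that $\dot f_0$ is tangent to the surface. The derivative of the induced metric is then a Lie derivative, so its conformal class has zero velocity in $\cT$. Thus $v=0$.
\end{proof}

We fix for the rest of the paper a ball $B$ and a constant $\eps_0$ given by Proposition \ref{prop-persistence} for this function $F$.

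\subsection{The twists and their action on \texorpdfstring{$1$}{1}-forms}\label{section-multitwist}

Cutting $S$ along the curves $\gamma_k$ gives a sphere with six holes. Let $\delta$ be a simple closed curve in it which separates both copies of $\gamma_2$ and one copy of $\gamma_1$ from the other three holes. Then $\gamma_1\cup\delta$ separates $S$.

Set $\cC:=\{\gamma_1,\gamma_2,\gamma_3,\delta\}$. Choose disjoint closed annuli $A_c$ around the curves $c\in\cC$, with oriented coordinates $(s,\vartheta)\in[0,1]\times\R/\Z$, and orient $c$ by $\vartheta$. Fix a smooth non-decreasing function $b(s)$ which is $0$ near $s=0$ and $1$ near $s=1$. Let $\beta_c$ be the closed $1$-form equal to $db$ on $A_c$ and to zero elsewhere. We write $\beta_k:=\beta_{\gamma_k}$, and choose the coordinates so that $[\beta_k]=e_k$ and $[\beta_\delta]=e_1$. In particular, $\delta$ is homologous to $\gamma_1$.

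Removing the interiors of the annuli leaves two spheres with four holes. We call them $P_+$ and $P_-$, in such a way that
$$\beta_1-\beta_\delta=d\sigma,\qquad\sigma=-\tfrac12\ \text{on }P_+,\qquad\sigma=\tfrac12\ \text{on }P_-$$
for a smooth function $\sigma$ on $S$. We take the base point $x_0$ in $P_+\cap A_{\gamma_1}$.

Let $T_c$ be the Dehn twist given on $A_c$ by $(s,\vartheta)\mapsto(s,\vartheta+b(s))$. For an integer $L\ge0$, define
\begin{equation}\label{eq-def-phi}
\phi:=T_{\gamma_1}T_{\gamma_2}T_{\gamma_3}\,(T_{\gamma_1}T_\delta^{-1})^L.
\end{equation}
This diffeomorphism is the identity on $P_+\cup P_-$, and the Lipschitz constants of $\phi^{m}$ and $\phi^{-m}$ are $O(m)$. For a representation $\rho$ we write $\rho_m:=\rho\circ\phi_*^m$. Composing a fixed $\rho$-equivariant map with a lift of $\phi^m$, we obtain
\begin{equation}\label{eq-quadratic}
\sup_BE_{\rho_m}\le C(\rho,L)\,m^2\quad\text{for every }m\ge1.
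\end{equation}

The curves $\gamma_k$ are part of a basis of $H_1(S,\Z)$. Hence there are closed $1$-forms $\eta_1,\eta_2,\eta_3$ with integral periods such that $\int_{\gamma_l}\eta_k$ is $1$ for $k=l$ and $0$ otherwise. After adding exact forms, we may assume that they are constant multiples of $d\vartheta$ on each annulus. For $v=(v^1,v^2,v^3)\in\R^3$ put $\omega_v:=\sum_kv^k\eta_k$. Its period on $\delta$ is $v^1$, so
\begin{equation}\label{eq-pullback}
(\phi^m)^*\omega_v=\omega_v+m\sum_{k=1}^3v^k\beta_k+mLv^1d\sigma.
\end{equation}
The last term is invisible in cohomology, but it is essential in Section \ref{section-general}.

\subsection{Adapted complex structures}

By the theorem of Hubbard--Masur \cite{hubbard-masur}, for every complex structure $X$ there is a unique holomorphic quadratic differential $q_X$ whose horizontal foliation is the multicurve $\cC$ with all weights equal to $1$. The complement of its critical graph consists of four flat cylinders of height $1$, one for each $c\in\cC$. The area $\|q_X\|$ is the sum of their circumferences, and it is a continuous function on $\cT$.

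\begin{definition}
Let $0<\eps\le\frac14$. A complex structure $X$ on $S$ is \textbf{$\eps$-adapted} if each $A_c$ is obtained from the corresponding cylinder of $q_X$ by removing a collar of height $\eps$ at both ends, and the circles $s=\text{const}$ are horizontal trajectories.
\end{definition}

Homotopic multicurves are ambient isotopic, so every point of $\cT$ has an $\eps$-adapted representative for every $\eps$. For such a representative, $P_+$ and $P_-$ are the $\eps$-neighbourhoods of the two components of the critical graph.

\begin{lemma}\label{lemma-potentials}
There is a constant $C_0$ with the following property. For every $\eps$ and every $\eps$-adapted complex structure $X$ whose class lies in $B$, there are smooth functions $p_1,p_2,p_3$ on $S$ such that $\beta_k+dp_k$ is harmonic and $|p_k|\le C_0$.
\end{lemma}

\begin{proof}
Let $\alpha=\beta_k+dp_k$ be the harmonic representative of $e_k$. In the flat metric of $q_X$, the annulus $A_{\gamma_k}$ has height at least $\frac12$ and circumference at most $\|q_X\|$. By the Cauchy--Schwarz inequality, some horizontal circle $c'$ in its interior satisfies
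$$\int_{c'}|\alpha|\le(2\|q_X\|)^{1/2}\|e_k\|_X\le C,$$
where $C$ depends only on $B$.

Cut $S$ along $c'$. On the resulting connected surface we have $\beta_k=dy$, where $y$ vanishes outside the annulus and is equal to $b$ and $b-1$ on its two parts. The function $y+p_k$ is harmonic. Its values on the two copies of $c'$ differ by $1$, and its oscillation on each copy is at most $C$. By the maximum principle its total oscillation is at most $C+1$. Since $|y|\le1$, the oscillation of $p_k$ is at most $C+3$. It remains to subtract a constant from $p_k$.
\end{proof}

Note that $C_0$ does not depend on $L$.

\subsection{Twisting a Fuchsian representation}\label{section-fuchsian}

Let $d_q(x,y)$ be the infimum of the transverse measures of paths from $x$ to $y$ in $\widetilde X$, with respect to the horizontal foliation of $q_X$. We use the following case of Wolf's description of harmonic maps of high energy.

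\begin{theorem}[Wolf \cite{wolf-teichmuller,wolf-trees}]\label{th-wolf}
Fix a complex structure $X$. Let $j_m$ be a sequence of Fuchsian representations whose length functions satisfy
$$\frac1m\ell_{j_m}(\alpha)\to\sum_{c\in\cC}i(c,\alpha)$$
for every simple closed curve $\alpha$, where $i$ is the geometric intersection number. Let $g_m:\widetilde X\to\HH^2$ be the $j_m$-equivariant harmonic map. Then $\frac1md(g_m(x),g_m(y))\to d_q(x,y)$, uniformly on compact sets.
\end{theorem}

Let $L\ge1$. Using Fenchel--Nielsen coordinates, choose a hyperbolic metric on $S$ for which the geodesic lengths of the curves in $\cC$ are
\begin{equation}\label{eq-lengths}
\ell(\gamma_1)=\frac1{L+1},\qquad\ell(\delta)=\frac1L,\qquad\ell(\gamma_2)=\ell(\gamma_3)=1.
\end{equation}
Let $j:\Gamma\to\SL(2,\R)$ be a lift of its holonomy. Fix $r\ge1$, let $V$ be the flat bundle of rank $2r$ with holonomy $\Sym^{2r-1}j$, and choose a metric $h$ on $V$.

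The $j_m$-equivariant harmonic map to $\HH^2$ induces a harmonic metric $h_m$ of determinant one on $(\phi^m)^*V$, because $\Sym^{2r-1}$ induces a totally geodesic map of symmetric spaces. Over $P_+\cup P_-$ the flat bundles $(\phi^m)^*V$ and $V$ are the same, so we can compare $h_m$ and $h$ there.

\begin{lemma}\label{lemma-fuchsian}
Let $X$ be $\eps$-adapted. For all large $m$, over $P_+\cup P_-$,
$$e^{-3r\eps m}|\cdot|_h\le|\cdot|_{h_m}\le e^{3r\eps m}|\cdot|_h.$$
\end{lemma}

\begin{proof}
Write $\phi=\prod_cT_c^{\kappa_c}$. For a simple closed curve $\alpha$, the weighted curves $\frac1m\phi^m(\alpha)$ converge as measured laminations to $\sum_c|\kappa_c|\,i(c,\alpha)\,c$ \cite[Lemma 4.2]{ivanov}. Length is continuous on measured laminations, and $|\kappa_c|\ell(c)=1$ by \eqref{eq-lengths}. Hence Theorem \ref{th-wolf} applies to $j_m=j\circ\phi_*^m$.

Let $\widetilde P$ be a component of the preimage of $P_+$ or $P_-$ in $\widetilde S$, and let $\Gamma_P$ be its stabilizer. After conjugating $j_m$, we may identify $(\phi^m)^*V$ with $V$ over $\widetilde P$ and assume that $j_m=j$ on $\Gamma_P$. Any two points of $\widetilde P$ have $d_q$-distance at most $2\eps$, since the part of the lifted critical graph lying in $\widetilde P$ is connected.

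Choose a compact set $K\subset\widetilde P$ with $\Gamma_PK=\widetilde P$, and two non-commuting elements $\alpha_1,\alpha_2\in\Gamma_P$. By Theorem \ref{th-wolf},
$$d(g_m(x),j(\alpha_i)g_m(x))=d(g_m(x),g_m(\alpha_ix))\le(2\eps+o(1))m,$$
uniformly for $x\in K$. The axes of $j(\alpha_1)$ and $j(\alpha_2)$ have no common endpoint. Hence, for a fixed $z_0\in\HH^2$, there is a constant $C$ such that $\max_id(z,j(\alpha_i)z)\ge d(z,z_0)-C$ for all $z\in\HH^2$. It follows that $d(g_m(x),z_0)\le(2\eps+o(1))m$ on $K$.

Two points of $\HH^2$ at distance $t$ define norms on $\Sym^{2r-1}\R^2$ which differ by a factor at most $e^{rt}$. Over $K$, the norm defined by $z_0$ is comparable to $h$. The lemma follows.
\end{proof}

\section{Minimal surfaces in the product with a flat torus}\label{section-product}

Throughout this section $S$ carries an arbitrary hyperbolic metric, with holonomy $j:\Gamma\to\PSL(2,\R)$, and we take $L=0$ in \eqref{eq-def-phi}. For $R>0$, let $u:S\to\R^3/R\Z^3$ be the map obtained by integrating $R(\eta_1,\eta_2,\eta_3)$.

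\begin{theorem}\label{th-product}
If $R$ is sufficiently large, the graph of $u$ in $S\times(\R^3/R\Z^3)$ is homotopic to embedded minimal graphs of arbitrarily large area.
\end{theorem}

\begin{proof}
Let $\rho$ be the action of $\Gamma$ on $\HH^2\times\R^3$ given by $j$ and by the periods of $R(\eta_1,\eta_2,\eta_3)$. By \eqref{eq-pullback},
$$\frac{E_{\rho_m}(X)}{R^2m^2}=\frac{E_{j_m}(X)}{R^2m^2}+\frac12\sum_{k=1}^3\Big\|e_k+\frac1m[\eta_k]\Big\|_X^2.$$
By \eqref{eq-quadratic}, if $R$ is large the first term is at most $\eps_0/2$ on $B$ for all $m\ge1$. The second term tends to $F$ uniformly on $B$. By Proposition \ref{prop-persistence}, for all large $m$ the function $E_{\rho_m}$ has a critical value comparable to $R^2m^2$. By \eqref{eq-marking}, so does $E_\rho$.

The corresponding conformal harmonic map descends to a map $S\to S\times(\R^3/R\Z^3)$ homotopic to the graph of $u$. Its first component is a harmonic map homotopic to the identity, and hence a diffeomorphism \cite{sampson,schoen-yau-univalent}. Its image is therefore an embedded minimal graph.
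\end{proof}

\section{Minimal surfaces for Zariski dense representations}\label{section-general}

Throughout this section we fix $r\ge1$ and an integer
\begin{equation}\label{eq-choice-L}
L\ge10C_0+4,
\end{equation}
where $C_0$ is given by Lemma \ref{lemma-potentials}. We take $\phi$ as in \eqref{eq-def-phi}, and the hyperbolic metric, $j$ and $V$ as in Section \ref{section-fuchsian}. The remaining data are chosen in the following order: a small number $\lambda$, a large integer $N$ and a $1$-form $a$.

\subsection{The reducible model}\label{section-model}

Choose $\lambda>0$ so small that $\omega_v$ has pointwise norm at most $\frac14$ in the hyperbolic metric, for every $v$ in the cube
$$\Omega:=[\lambda,3\lambda]\times[-\lambda,\lambda]\times[-\lambda,\lambda].$$
Let $v_1,v_2,\dots$ be a sequence which is equidistributed in $\Omega$ and has pairwise distinct first coordinates. Write $\omega_i:=\omega_{v_i}$. For $N\ge1$, set
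$$n:=2r+N,\qquad\theta_0:=-\frac1n\sum_{i=1}^N\omega_i,\qquad\theta_i:=\theta_0+\omega_i\quad(1\le i\le N).$$
Consider the flat bundle
\begin{equation}\label{eq-def-W}
W:=(V\otimes L_{\theta_0})\oplus L_{\theta_1}\oplus\dots\oplus L_{\theta_N},
\end{equation}
and call its connection $\nabla$. Since $2r\theta_0+\sum_{i\ge1}\theta_i=0$, its holonomy is a completely reducible representation $\rho^0:\Gamma\to\SL(n,\R)$.

\begin{lemma}\label{lemma-anosov}
The representation $\rho^0$ is $p$-Anosov for $p=1,\dots,r$.
\end{lemma}

\begin{proof}
Let $t(\gamma)$ be the length of the geodesic loop at $x_0$ representing $\gamma\in\Gamma$. It is comparable to $|\gamma|$. Up to a common factor, and for a suitable inner product on the fibre, the singular values of $\rho^0(\gamma)$ are
$$e^{\pm t(\gamma)/2},\ e^{\pm3t(\gamma)/2},\ \dots,\ e^{\pm(2r-1)t(\gamma)/2}\qquad\text{and}\qquad e^{\int_\gamma\omega_i}\quad(1\le i\le N).$$
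Since $|\int_\gamma\omega_i|\le t(\gamma)/4$, we have $\sigma_p/\sigma_{p+1}\ge e^{t(\gamma)/4}$ for $p\le r$.
\end{proof}

Put $t_m:=\lambda^2Nm^2/3$.

\begin{lemma}\label{lemma-model-energy}
If $N$ is sufficiently large, then $\sup_B|t_m^{-1}E_{\rho^0_m}-F|\le\eps_0/2$ for all large $m$.
\end{lemma}

\begin{proof}
The direct sum of the harmonic metrics on the summands is harmonic, so
$$E_{\rho^0_m}(X)=E_{\Sym^{2r-1}j_m}(X)+r\|(\phi^m)^*\theta_0\|_X^2+\frac12\sum_{i=1}^N\|(\phi^m)^*\theta_i\|_X^2.$$
By \eqref{eq-quadratic} the first term is at most $C_1m^2$ on $B$, where $C_1$ is independent of $N$. By \eqref{eq-pullback}, the sum of the other terms divided by $m^2$ converges uniformly on $B$, as $m\to\infty$, to $\frac12\sum_{k,l}Q_{kl}\langle e_k,e_l\rangle_X$, where
$$Q=\sum_{i=1}^Nv_iv_i^{T}-\frac1n\Big(\sum_{i=1}^Nv_i\Big)\Big(\sum_{i=1}^Nv_i\Big)^{T}.$$
As $N\to\infty$, the matrix $Q/N$ tends to the covariance matrix of the uniform measure on $\Omega$, which is $\frac{\lambda^2}3\Id$. Also $3C_1/(\lambda^2N)\to0$. The lemma now follows from \eqref{eq-def-F}.
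\end{proof}

From now on $N$ is any fixed integer for which Lemma \ref{lemma-model-energy} holds.

\subsection{A Zariski dense deformation}

For $1\le i\le N$, consider the flat subbundles of $\End W$ given by
$$M_i^+:=\Hom(L_{\theta_i},V\otimes L_{\theta_0})=V\otimes L_{-\omega_i},\qquad M_i^-:=\Hom(V\otimes L_{\theta_0},L_{\theta_i})=V^*\otimes L_{\omega_i}.$$
For $c\in\cC$ we have $|\int_c\omega_i|\le\ell(c)/4$, so the holonomy of $M_i^\pm$ along $c$ has no eigenvalue of modulus $1$. Thus $H^*(\partial P_\pm,M_i^\pm)=0$, and the map
$$H^1(P_\pm,\partial P_\pm;M_i^\pm)\to H^1(P_\pm,M_i^\pm)$$
is an isomorphism. These spaces are non-zero because $P_\pm$ has negative Euler characteristic. We can therefore choose closed $M_i^\pm$-valued $1$-forms $a_i^\pm$, with support in the interior of $P_\pm$, whose classes in $H^1(P_\pm,M_i^\pm)$ are non-zero. Set
$$a^\pm:=\sum_{i=1}^Na_i^\pm,\qquad a:=a^++a^-,\qquad D:=\nabla+a.$$

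We have $a^+\wedge a^+=a^-\wedge a^-=0$, because $a^+$ and $a^-$ are strictly triangular for the splitting of $W$ into the two blocks $V\otimes L_{\theta_0}$ and $\bigoplus_{i\ge1}L_{\theta_i}$. Moreover, $a^+$ and $a^-$ have disjoint supports. Hence $D$ is flat. Since $a$ is traceless, the holonomy of $D$ is a representation $\rho:\Gamma\to\SL(n,\R)$.

By Lemma \ref{lemma-anosov} and openness, after multiplying $a$ by a small positive constant we may assume that $\rho$ is $p$-Anosov for $p=1,\dots,r$.

\begin{proposition}\label{prop-dense}
The image of $\rho$ is Zariski dense.
\end{proposition}

\begin{proof}
We take Zariski closures in $\SL(n,\C)$, and write $M_i^+$ also for the complexified fibre at $x_0$. Let $U^+\cong\bigoplus_iM_i^+$ and $U^-$ be the unipotent radicals of the two opposite parabolic subgroups defined by the two blocks. They generate $\SL(n,\C)$, so it suffices to show that both lie in the closure of $\rho(\Gamma)$.

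Let $\Gamma_+:=\pi_1(P_+,x_0)$. Over $P_+$ we have $D=\nabla+a^+$. Hence
$$\rho(\gamma)=(1+z(\gamma))\,\rho^0(\gamma)\quad\text{for }\gamma\in\Gamma_+,$$
where $z=(z_1,\dots,z_N)$ is a cocycle with values in $\bigoplus_iM_i^+$. Up to sign, $z_i$ represents the class of $a_i^+$.

Let $G_+$ be the closure of $\rho(\Gamma_+)$. The group $G_+\cap U^+$ is a $\Gamma_+$-invariant linear subspace of $\bigoplus_iM_i^+$. The modules $M_i^+$ are irreducible, since $j(\Gamma_+)$ is Zariski dense in $\SL(2,\C)$. They are pairwise non-isomorphic, since the numbers $v_i^1$ are distinct and so their determinants differ on $\gamma_1$. Therefore $G_+\cap U^+$ is the sum of some of the $M_i^+$.

Suppose that $M_i^+$ does not occur. The affine action $\gamma\cdot w=\rho^0(\gamma)w\rho^0(\gamma)^{-1}+z_i(\gamma)$ of $\Gamma_+$ on $M_i^+$ extends to an algebraic action of $G_+$, in which $G_+\cap U^+$ acts trivially. The quotient $G_+/(G_+\cap U^+)$ is the closure of $\rho^0(\Gamma_+)$. It is reductive, because $\rho^0|_{\Gamma_+}$ is completely reducible. Hence the affine action has a fixed point and $z_i$ is a coboundary, contrary to the choice of $a_i^+$. We conclude that $U^+\subset G_+$.

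Join $x_0$ to $P_-$ by an arc across $A_{\gamma_1}$. Since $a$ vanishes there, parallel transport along the arc preserves \eqref{eq-def-W}. The same argument then shows that $U^-$ lies in the closure of $\rho(\pi_1(P_-))$.
\end{proof}

\subsection{Comparison of the energies}

We now show that the deformation does not affect the energy in the limit of large twisting.

\begin{proposition}\label{prop-comparison}
For every $X\in B$, the difference $E_{\rho_m}(X)-E_{\rho^0_m}(X)$ tends to $0$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Choose $0<\eps\le\frac14$ with $3r\eps\le\lambda$. Represent $X$ by an $\eps$-adapted complex structure and fix a conformal metric on it. In this proof $m$ is large, and $C$ denotes constants which are independent of $m$.

Let $\nabla_m$ and $D_m$ be the pullbacks of $\nabla$ and $D$ by $\phi^m$. Their holonomies are $\rho^0_m$ and $\rho_m$. Since $\phi$ is the identity on $P_+\cup P_-$, we have $\nabla_m=\nabla$ there, and
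$$D_m=\nabla_m+a.$$

\emph{Step 1: the form $a$ is exponentially small in a harmonic metric for $\nabla_m$.} Take $p_1,p_2,p_3$ as in Lemma \ref{lemma-potentials}, and functions $y_i$ such that $\omega_i+dy_i$ is harmonic. Define
$$u_i:=y_i+m\sum_{k=1}^3v_i^kp_k-mLv_i^1\sigma\qquad(1\le i\le N).$$
By \eqref{eq-pullback}, the form $(\phi^m)^*\omega_i+du_i$ is harmonic. We have $v_i^1\ge\lambda$ and $\sum_k|v_i^k|\le5\lambda$. By \eqref{eq-choice-L} we also have $L/2-5C_0\ge2$. Therefore
\begin{equation}\label{eq-heights}
u_i\ge2\lambda m-C\quad\text{on }P_+,\qquad u_i\le-2\lambda m+C\quad\text{on }P_-.
\end{equation}

Put $w_0:=-\frac1n\sum_iu_i$ and $w_i:=w_0+u_i$. Give the section $1$ of $(\phi^m)^*L_{\theta_i}$ the norm $e^{w_i}$ for $0\le i\le N$, and give $(\phi^m)^*V$ the metric $h_m$. The orthogonal sum is a metric $H=H_m$ of determinant one on $(\phi^m)^*W$. By Section \ref{section-flat} it is harmonic for $\nabla_m$.

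The norm induced by $H$ is $e^{-u_i}|\cdot|_{h_m}$ on $M_i^+$ and $e^{u_i}|\cdot|_{h_m}$ on $M_i^-$. By \eqref{eq-heights} and Lemma \ref{lemma-fuchsian}, any fixed tensor with values in $M_i^+$ over $P_+$, or in $M_i^-$ over $P_-$, has $H$-norm at most $Ce^{-\lambda m}$. This applies to the components of $a$. It also applies to those of the full covariant derivative $\nabla_ma=\nabla a$, taken with the Levi-Civita connection on forms. Thus
\begin{equation}\label{eq-small}
|a|_H+|\nabla_ma|_H\le Ce^{-\lambda m}.
\end{equation}

\emph{Step 2: the metric $H$ is almost harmonic for $D_m$.} Decompose $\nabla_m=\nabla_H+\Psi_0$. Then $\nabla_H^*\Psi_0=0$, and $|\Psi_0|\le Cm$ by (H2) and \eqref{eq-quadratic}. If $a'$ and $a''$ are the skew-adjoint and self-adjoint parts of $a$, the decomposition of $D_m$ is given by
$$D_H=\nabla_H+a',\qquad\Psi=\Psi_0+a''.$$
Since $|\nabla_Ha|\le|\nabla_ma|+C|\Psi_0||a|$, we obtain
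$$|D_H^*\Psi|\le C\big(|\nabla_ma|+|\Psi_0||a|+|a|^2\big).$$
Let $f_0$ be the $\rho_m$-equivariant map defined by $H$ and $D_m$. By \eqref{eq-dictionary} and \eqref{eq-small},
\begin{equation}\label{eq-almost}
|df_0|\le Cm,\qquad|\tau(f_0)|\le Cme^{-\lambda m},\qquad|E(X,f_0)-E_{\rho^0_m}(X)|\le Cme^{-\lambda m}.
\end{equation}

\emph{Step 3: the harmonic map is at polynomial distance from $f_0$.} By Proposition \ref{prop-dense}, $\rho$ is irreducible, so there is a $\rho_m$-equivariant harmonic map $f$ to $M=\SL(n,\R)/\SO(n)$. By (H2) and \eqref{eq-quadratic}, $|df|\le Cm$.

Fix generators $\alpha_1,\dots,\alpha_6$ of $\Gamma$ and consider the convex function
$$\Delta(z):=\max_ld(z,\rho(\alpha_l)z),\qquad z\in M.$$
It is proper. Otherwise a sublevel set would contain a geodesic ray, whose endpoint would be fixed by $\rho(\Gamma)$, and $\rho$ would be reducible. A proper convex function grows at least linearly. Hence, for a fixed $z_0\in M$,
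\begin{equation}\label{eq-linear-growth}
d(z,z_0)\le C(\Delta(z)+1)\quad\text{for all }z\in M.
\end{equation}

We have $\rho(\alpha_l)=\rho_m(\phi_*^{-m}\alpha_l)$, and $\phi_*^{-m}\alpha_l$ is represented by a loop at $x_0$ of length at most $Cm$. The maps $f$ and $f_0$ are $\rho_m$-equivariant and $Cm$-Lipschitz. Hence $\Delta\le Cm^2$ at the images of the base point of $\widetilde S$ under both maps. By \eqref{eq-linear-growth}, these two images are at distance at most $Cm^2$. Using the Lipschitz bounds and equivariance once more, we get $d(f,f_0)\le Cm^2$ everywhere.

Now (H1) and \eqref{eq-almost} give
$$E(X,f_0)-Cm^3e^{-\lambda m}\le E(X,f)\le E(X,f_0).$$
Since $E(X,f)=E_{\rho_m}(X)$, the proposition follows from the last inequality of \eqref{eq-almost}.
\end{proof}

\subsection{The main theorem}

We can now combine the previous results.

\begin{theorem}\label{th-main}
Let $S$ be a closed oriented surface of odd genus $g\ge3$, and let $r\ge1$. For every sufficiently large $n$ there is a Zariski dense representation $\rho:\pi_1(S)\to\SL(n,\R)$ which is $p$-Anosov for $p=1,\dots,r$ and has the following property. There is $C>1$ such that, for every large integer $m$, the representation $\rho$ has an equivariant minimal surface with area between $C^{-1}m^2$ and $Cm^2$.
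\end{theorem}

\begin{proof}
Suppose first that $g=3$, and let $\rho$ be the representation constructed above. Here $n=2r+N$ can be any large integer. We know that $\rho$ is Zariski dense and $p$-Anosov for $p\le r$.

By Proposition \ref{prop-comparison}, the functions $t_m^{-1}(E_{\rho_m}-E_{\rho^0_m})$ tend to zero pointwise on $B$. They are uniformly Lipschitz by \eqref{eq-lipschitz} and \eqref{eq-quadratic}, so the convergence is uniform. By Lemma \ref{lemma-model-energy}, for all large $m$,
\begin{equation}\label{eq-final}
\sup_B|t_m^{-1}E_{\rho_m}-F|<\eps_0.
\end{equation}
By Proposition \ref{prop-persistence}, $E_{\rho_m}$ has a critical value comparable to $t_m$, and hence to $m^2$. By \eqref{eq-marking} this is also a critical value of $E_\rho$. By (H3) it is the area of a $\rho$-equivariant minimal surface.

A surface of genus $g=2d+1$ is an unramified cover of degree $d$ of the surface of genus three. The restriction of $\rho$ to the corresponding subgroup of finite index is still Zariski dense, and it is $p$-Anosov by Definition \ref{def-anosov}. Every minimal surface found above is equivariant under this subgroup, and its area is multiplied by $d$.
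\end{proof}

Any finite number of these minimal surfaces survives a small deformation of $\rho$. Thus their number cannot be bounded near $\rho$ by restricting to generic representations.

\begin{corollary}
Let $\rho$ be the representation of genus three constructed above. For every integer $k$, there is a neighbourhood of $\rho$ in $\Hom(\Gamma,\SL(n,\R))$ which consists of Anosov representations with at least $k$ equivariant minimal surfaces of distinct areas.
\end{corollary}

\begin{proof}
Choose $k$ values of $m$ satisfying \eqref{eq-final}, so far apart that the corresponding intervals of critical values in Proposition \ref{prop-persistence} are disjoint. Representations $\rho'$ near $\rho$ are irreducible and Anosov. For fixed $m$ and $X$, the energy $E_{\rho'_m}(X)$ tends to $E_{\rho_m}(X)$ as $\rho'\to\rho$, because equivariant harmonic maps depend smoothly on the representation near a Zariski dense one \cite{slegers}. The convergence is uniform on $B$ by \eqref{eq-lipschitz}. Hence, for $\rho'$ close to $\rho$, the inequality \eqref{eq-final} holds for $\rho'$ and the chosen values of $m$. The result follows from Proposition \ref{prop-persistence} and \eqref{eq-marking}.
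\end{proof}

\end{document}
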